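\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\menu}{\mathrm{menu}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pM}{\textsf{M}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\Rel}{\mathrel{\mathcal{B}}}
\newcommand{\bst}{\approx^{\Delta}_{bSTb}}
\newcommand{\rdy}{\approx_{\mathcal{R}}}
\newcommand{\fail}{\approx_{\mathcal{F}}}
\newcommand{\impl}{\mathcal{J}(N)}
\newcommand{\offer}{\mathsf{offer}}
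\newcommand{\ticket}{\mathsf{ticket}}
\newcommand{\gone}{\mathsf{gone}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\grant}{\mathsf{grant}}
\newcommand{\refuse}{\mathsf{refuse}}
\newcommand{\exec}{\mathsf{exec}}

\title{A Short Proof of the Characterisation\\ of Distributable Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek, Goltz and Schicke-Uffmann showed that a finitary plain structural
conflict net can be implemented by asynchronously communicating sequential
components, up to branching ST-bisimilarity with explicit divergence, iff it has no
fully reachable pure \pM. We give a short, self-contained proof, based on a new
implementation with five kinds of transitions.
\end{abstract}

\section{Introduction}

The purpose of this paper is to explain, by a short argument, which concurrent systems
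can be built from sequential components that exchange asynchronous messages. For
specifications given as Petri nets, van Glabbeek, Goltz and Schicke-Uffmann
\cite{GGS12,GGS13} identified the only obstacle. It is a \emph{fully reachable pure}
\pM: a reachable state in which two independent transitions both compete with a third.

Their characterisation is insensitive to the notion of implementation. A net with such
an \pM\ has no distributed implementation even up to step readiness or step failures
equivalence, which are coarse. A net without one has an implementation up to branching
ST-bisimilarity with explicit divergence, which is fine. The first statement has a
brief proof. The second is obtained from the \emph{conflict replicating
implementation}, which copies tokens to all transitions that may need them, and later
undoes the preparations of the transitions that lost. Its verification in \cite{GGS12}
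involves nets with reversible transitions, normal forms for signed multisets of
transitions, and a list of fourteen invariants.

We use a different implementation, in which the tokens of the specification are moved
and never copied. In a net without a fully reachable pure \pM, the enabled transitions
fall into classes of pairwise conflicting ones. A coordinator gathers the tokens needed
by such a class into a \emph{bundle}, and a worker holding the bundle offers the choice
to the environment. When further tokens enlarge the class, the coordinator sends them
after the bundle. If they come too late, they are sent back.

As tokens are conserved, the implementation can only do what the specification allows.
One counting invariant shows that it offers everything the specification allows, and a
weight function excludes divergence. The implementation is directly a network of
sequential components, and it is finite when the specification is.

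Sections~\ref{sec-basic}--\ref{sec-distributed} recall the setting of \cite{GGS12}. The
new material is the construction in Section~\ref{sec-impl} and its verification in
Section~\ref{sec-correct}. We also prove the easy direction and the auxiliary facts, so
that no result of \cite{GGS12,GGS13} is assumed.

\section{Basic Notions}\label{sec-basic}

A \emph{multiset} over $X$ is a function $A:X\to\mathbb{N}$. We write $x\in A$ for
$A(x)>0$, put $|A|:=\sum_x A(x)$, and call $A$ \emph{finite} if $|A|<\infty$. The
relation $\leq$ and the operations $+$, $-$, $\cup$ (maximum) and $\cap$ (minimum) are
pointwise, and $A\rest Y$ is the restriction of $A$ to $Y$. We say that $A$
\emph{meets} $B$ if $A\cap B\neq\emptyset$. Sets are treated as multisets, and in sums
we write $x$ for $\{x\}$.

\begin{definition}
Fix a set $\Act$ of \emph{visible actions} and a \emph{silent action}
$\tau\notin\Act$. A \emph{net} $N=(S,T,F,M_0,\ell)$ consists of disjoint sets $S$ of
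\emph{places} and $T$ of \emph{transitions}, arc weights
$F:(S\times T)\cup(T\times S)\to\mathbb{N}$, an \emph{initial marking} $M_0$, and a
labelling $\ell:T\to\Act\cup\{\tau\}$. A \emph{marking} is a multiset over $S$.
\end{definition}

The \emph{preset} $\pre t$ and \emph{postset} $\post t$ of a transition are the
multisets $F(\cdot,t)$ and $F(t,\cdot)$; their elements are its \emph{preplaces} and
\emph{postplaces}. Both notations extend to finite multisets and sequences of
transitions by summation. A marking $M$ \emph{enables} a finite non-empty multiset $G$
of transitions, a \emph{step}, if $\pre G\leq M$. \emph{Firing} $G$ then yields
$M-\pre G+\post G$. A marking is \emph{reachable} if it arises from $M_0$ by finitely
many firings; it suffices to fire single transitions. Transitions $t$ and $u$, possibly
equal, are \emph{concurrent} if some reachable marking enables $t+u$.

\begin{definition}
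A net is
\begin{itemize}[label=--]
\item \emph{plain} if $\ell$ is injective and does not take the value $\tau$;
\item a \emph{structural conflict net} if concurrent transitions never share a preplace;
\item \emph{finitary} if all presets are non-empty, and each reachable marking is
  finite and enables finitely many transitions.
\end{itemize}
\end{definition}

\section{Semantic Equivalences}\label{sec-equiv}

Write $M\xrightarrow{\alpha}M'$ if firing a transition with label $\alpha$ leads from
$M$ to $M'$. For $\sigma\in\Act^*$, write $M\xRightarrow{\sigma}M'$ if a sequence of
firings with visible labels $\sigma$ leads from $M$ to $M'$. A state without outgoing
$\tau$-moves is \emph{stable}. Let $\menu(M)$ be the set of label multisets of the
steps of visible transitions that $M$ enables.

\begin{definition}
Let $M_0\xRightarrow{\sigma}M$ with $M$ stable. Then $\langle\sigma,\menu(M)\rangle$ is
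a \emph{step ready pair} of the net, and $\langle\sigma,X\rangle$ is a \emph{step
failure pair} for each finite set $X$ of multisets over $\Act$ that is disjoint from
$\menu(M)$. Two nets are \emph{step readiness equivalent} ($\rdy$) if they have the
same step ready pairs, and \emph{step failures equivalent} ($\fail$) if they have the
same step failure pairs.
\end{definition}

Clearly $\rdy$ implies $\fail$. Failures semantics often requires equal traces as well.
Leaving this out only strengthens the impossibility result below.

In ST-semantics \cite{GV87} visible actions take time. An \emph{ST-marking} is a pair
$(M,U)$ of a marking and a finite sequence of transitions, those in progress. The
initial one is $(M_0,\varepsilon)$, and the moves are as follows, for $a\in\Act$.
\begin{itemize}[label=--]
\item $(M,U)\xrightarrow{a^+}(M-\pre t,\,Ut)$ if $\ell(t)=a$ and $\pre t\leq M$.
\item $(M,U)\xrightarrow{a^{-n}}(M+\post t,\,U')$ if $t$ is the $n$-th entry of $U$,
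  $\ell(t)=a$, and $U'$ is $U$ without that entry.
\item $(M,U)\xrightarrow{\tau}(M',U)$ if $M\xrightarrow{\tau}M'$.
\end{itemize}

\begin{observation}\label{obs-ST}
If $(M,U)$ is a reachable ST-marking, then all entries of $U$ are visible and
$M+\pre U$ is a reachable marking. Indeed, a move $a^+$ leaves $M+\pre U$ unchanged,
and the other moves change it by firing one transition.
\end{observation}

\begin{definition}[\cite{GW96,GGS12}]
A relation $\mathcal{B}$ between the ST-markings of two nets is a \emph{branching
bisimulation} if it relates the initial ones and satisfies the following condition and
its mirror image. If $\mm_1\Rel\mm_2$ and $\mm_1\xrightarrow{\eta}\mm_1'$, then zero or
more $\tau$-moves lead from $\mm_2$ to some $\mm_2^\dagger$ with
$\mm_1\Rel\mm_2^\dagger$, and there is an $\mm_2'$ with $\mm_1'\Rel\mm_2'$ such that
$\mm_2^\dagger\xrightarrow{\eta}\mm_2'$, or $\eta=\tau$ and $\mm_2'=\mm_2^\dagger$.
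\end{definition}

We need \emph{branching ST-bisimilarity with explicit divergence}, written $\bst$, only
between a net $N'$ and a plain net $N$. In that case $N'\bst N$ means that there is a
branching bisimulation between them, and that $N'$ does not \emph{diverge}: no
reachable ST-marking of $N'$ starts an infinite sequence of $\tau$-moves.

\begin{proposition}\label{pr-finer}
If $N$ is plain and $N'\bst N$, then $N'\rdy N$.
\end{proposition}
\begin{proof}
Let $\mathcal{B}$ be a branching bisimulation, and call markings $L$ of $N'$ and $M$ of
$N$ related if $(L,\varepsilon)\Rel(M,\varepsilon)$. As $N$ has no $\tau$-moves, it
answers a $\tau$-move by standing still and any other move by a single move. Firing a
transition labelled $a$ amounts to the two moves $a^+a^{-1}$. So each marking that $N'$
reaches by $\sigma$ is related to one that $N$ reaches by $\sigma$.

Conversely, each marking that $N$ reaches by $\sigma$ is related to a stable one that
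$N'$ reaches by $\sigma$. For when $N'$ answers $a^+a^{-1}$, any $\tau$-moves between
the two phases can be postponed until after $a^{-1}$, which only adds tokens. At the
end $N'$ can make $\tau$-moves until it is stable.

Finally, let $L$ be stable and related to $M$. The menu of a marking contains
$a_1+\dots+a_n$ iff the moves $a_1^+\cdots a_n^+$ are possible in succession. Such
moves only remove tokens, so they preserve stability and are matched one for one in
both directions. Hence $\menu(L)=\menu(M)$.
\end{proof}

\section{Distributed Systems}\label{sec-distributed}

There are two formal notions of a distributed system, an abstract and a concrete one.

\begin{definition}[\cite{GGS08}]
A net is \emph{distributed} if its places and transitions can be assigned locations
such that every transition has the same location as each of its preplaces, and
concurrent transitions have different locations.
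\end{definition}

\begin{definition}[\cite{GGS12}]
A \emph{sequential component} is a net with three disjoint sets $I$, $O$, $Q$ of places
such that
\begin{itemize}[label=--]
\item no place in $O$ is a preplace of a transition, and
\item $Q$ initially holds exactly one token, and every transition takes exactly one
  token from $Q$ and puts exactly one token into $Q$.
\end{itemize}
An \emph{LSGA net} (locally sequential, globally asynchronous) is the union of a family
of sequential components, with the initial markings added up, where the sets $I$ are
pairwise disjoint and anything shared by two components lies in $I\cup O$ for both.
\end{definition}

\begin{lemma}\label{lem-LSGA}
LSGA nets are distributed.
\end{lemma}
\begin{proof}
Use the components as locations of their transitions. A place cannot be a preplace in
two components, as it would lie in $I$ for both. So each place can be located with the
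transitions that consume from it, if any. The set $Q$ of a component is private and
always holds one token, so transitions of the same component are not concurrent.
\end{proof}

\section{Distributable Systems}\label{sec-distributable}

\begin{definition}
A net $N$ is \emph{distributable} up to an equivalence $\approx$ if $N'\approx N$ for
some distributed net $N'$.
\end{definition}

\begin{definition}
A \emph{fully reachable pure} \pM\ consists of transitions $t,u,v$, each enabled by one
and the same reachable marking, such that $\pre u$ meets both $\pre t$ and $\pre v$,
while $\pre t$ does not meet $\pre v$.
\end{definition}

The negative half of the characterisation, and the idea of its proof, are from
\cite{GGS08,GGS13}.

\begin{theorem}\label{thm-negative}
A plain structural conflict net with a fully reachable pure \pM\ is not distributable
up to $\fail$.
\end{theorem}
\begin{proof}
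Let $t,u,v$, with labels $a,b,c$, form such an \pM\ in $N$ at a marking $M$ reached by
$\sigma$. Since $N$ is plain, $M$ is stable and is the only marking reached by
$\sigma$. Its menu contains $b$ and $a+c$. It contains neither $a+b$ nor $b+c$, since
$N$ is a structural conflict net.

Let $N'\fail N$. Then $N'$ reaches by $\sigma$ a stable marking $L$ whose menu contains
neither $a+b$ nor $b+c$. This menu does contain $b$ and $a+c$, for otherwise $N'$ would
have a step failure pair that $N$ lacks. So $L$ enables $u'$ and $t'+v'$ for some
transitions $t',u',v'$ labelled $a,b,c$. As $L$ enables neither $t'+u'$ nor $u'+v'$,
the transition $u'$ shares a preplace with $t'$ and one with $v'$. This forces the
concurrent transitions $t'$ and $v'$ onto one location, so $N'$ is not distributed.
\end{proof}

For the remainder of this section, and in Section~\ref{sec-correct} up to its final
corollary, $N=(S,T,F,M_0,\ell)$ is a finitary plain structural conflict net without a
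fully reachable pure \pM.

\subsection{Bundles}

\begin{definition}
A \emph{bundle} is a multiset $H=\pre{t_1}\cup\dots\cup\pre{t_n}$, with $n\geq1$ and
$t_i\in T$, in which each $\pre{t_i}$ with $i>1$ meets some $\pre{t_j}$ with $j<i$. For
a bundle $H$, we write $H\prec K$ if $K=H\cup\pre u\neq H$ for some $u\in T$ whose
preset meets $H$.
\end{definition}

If $H\prec K$, then $K$ is a bundle, $H\leq K$ and $K-H\neq\emptyset$. The absence of
\pM s and the structural conflict property enter the proof only through the following
lemma.

\begin{lemma}\label{lem-bundle}
Let $M$ be a reachable marking that enables $u$, and let $H\leq M$ be a bundle that
meets $\pre u$.
\begin{enumerate}[label=(\alph*)]
\item No transition $t$ with $\pre t\leq H$ satisfies $\pre t+\pre u\leq M$.
\item No bundle $H'$ with $H+H'\leq M$ meets $\pre u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For transitions enabled by $M$, write $t\sim t'$ if $\pre t$ meets $\pre{t'}$. This is
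an equivalence relation: it is reflexive because presets are non-empty, and a failure
of transitivity would be a fully reachable pure \pM. As $N$ is a structural conflict
net, $t\sim t'$ excludes $\pre t+\pre{t'}\leq M$.

The transitions $t_1,\dots,t_n$ that make up $H$ are enabled by $M$ and lie in one
class. So every enabled transition whose preset meets $H$ lies in that class. Hence
$t\sim u$ whenever $\pre t\leq H$, which gives (a). For (b), choose $t,t'$ with
$\pre t\leq H$ and $\pre{t'}\leq H'$. If $H'$ met $\pre u$, we would have
$t\sim u\sim t'$, although $\pre t+\pre{t'}\leq M$.
\end{proof}

\subsection{The bundle implementation}\label{sec-impl}

The net $\impl$ has one location $*$, the \emph{coordinator}, and one location for each
bundle $H$, the \emph{worker} $H$. Its places are
\begin{itemize}[label=--]
\item at $*$: the places of $S$, a place $\ticket_H$ for each bundle $H$, and $\idle_*$;
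\item at $H$: the places $\offer_H$, $\gone_H$, $\idle_H$, and $\req_{H,K}$ for each $K$
  with $H\prec K$.
\end{itemize}
The initial marking is $M_0$ together with one token on each \emph{control place}
$\idle_\lambda$. The transitions are given in Table~\ref{tab-impl}. In addition to the
arcs shown there, each transition at location $\lambda$ takes one token from
$\idle_\lambda$ and puts it back.

\begin{table}[ht]
\[
\begin{array}{lcclll}
\textbf{Transition} & \text{label} & \text{at} & \text{preset} & \text{postset}
  & \text{for all}\\ \hline
\rule{0pt}{13pt}\open_t & \tau & * & \pre t & \offer_{\pre t}+\ticket_{\pre t} & t\in T\\[2pt]
\ask_{H,K} & \tau & * & \ticket_H+(K-H) & \req_{H,K} & H\prec K\\[2pt]
\grant_{H,K} & \tau & H & \req_{H,K}+\offer_H & \offer_K+\ticket_K & H\prec K\\[2pt]
\refuse_{H,K} & \tau & H & \req_{H,K}+\gone_H & K-H & H\prec K\\[2pt]
\exec_{H,t} & \ell(t) & H & \offer_H & \gone_H+(H-\pre t)+\post t & \pre t\leq H
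\end{array}
\]
\caption{The bundle implementation. $H$ and $K$ range over bundles, and $t$ over $T$.}
\label{tab-impl}
\end{table}

A token on $\offer_H$ stands for the tokens $H$ of the specification. It lets the
worker execute any transition that these tokens suffice for. Each offer comes with one
ticket, which entitles the coordinator to one attempt at enlarging it. A token on
$\req_{H,K}$ is such an attempt, and carries the additional tokens $K-H$. If the offer
has been used up, it has left a token on $\gone_H$, which lets the worker return them.

For an example, let $\pre t=\{p\}$ and $\pre u=\{p,q\}$, where $p$ is marked and $q$
will be marked by some third transition. By $\open_t$, the worker $\{p\}$ comes to
offer $t$. When a token arrives on $q$, the coordinator forwards it to this worker. If
$t$ has not started, the request can be granted, after which the worker $\{p,q\}$
offers both $t$ and $u$. If $t$ has finished, the request is refused and the token
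returns to $q$. While $t$ is in progress, the request waits.

Tickets and requests are not tied to a particular offer: a ticket left over from an
earlier offer may well be spent on a later one. Only their numbers matter.

\begin{proposition}\label{pr-LSGA}
$\impl$ is an LSGA net. It is finite if $N$ is.
\end{proposition}
\begin{proof}
All preplaces of a transition are at its own location. For a location $\lambda$, form a
component from the transitions at $\lambda$ with their arcs, the places at $\lambda$
with their initial tokens, and the set $O$ of postplaces of these transitions at other
locations. Let $Q:=\{\idle_\lambda\}$, and let $I$ consist of the other places at
$\lambda$. No set $O$ contains a control place, so these are sequential components that
compose to $\impl$. A finite net has fewer than $2^{|T|}$ bundles.
\end{proof}

\section{Proving Implementations Correct}\label{sec-method}

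Since the specification is deterministic, it suffices to check the implementation
against a state mapping. The following criterion is a functional form of one in
\cite[Section~6]{GGS12}, and an instance of the cones and foci method \cite{GS01}.

\begin{lemma}\label{lem-method}
Let $\Phi$ map the reachable ST-markings of a net $N'$ to ST-markings of a plain net
$N$, and the initial one to the initial one. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\mm\xrightarrow{\tau}\mm'$ implies $\Phi(\mm)=\Phi(\mm')$, and
  $\mm\xrightarrow{\eta}\mm'$ with $\eta\neq\tau$ implies
  $\Phi(\mm)\xrightarrow{\eta}\Phi(\mm')$;
\item $N'$ does not diverge;
\item if $\mm$ is stable and $\Phi(\mm)$ has an $\eta$-move, then so has $\mm$.
\end{enumerate}
Then $N'\bst N$.
\end{lemma}
\begin{proof}
By (b), it suffices to show that the graph of $\Phi$ is a branching bisimulation. Moves
of $N'$ are matched by (a). Let $\Phi(\mm)\xrightarrow{\eta}\mathfrak{N}$, so that
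$\eta\neq\tau$. By (b), $\tau$-moves lead from $\mm$ to a stable $\mm^\dagger$, and
$\Phi(\mm^\dagger)=\Phi(\mm)$ by (a). By (c) there is a move
$\mm^\dagger\xrightarrow{\eta}\mm'$, and then
$\Phi(\mm)\xrightarrow{\eta}\Phi(\mm')$ by (a). An ST-marking of a plain net has at
most one $\eta$-successor, so $\Phi(\mm')=\mathfrak{N}$.
\end{proof}

\section{The Correctness Proof}\label{sec-correct}

We use $L$ for markings of $\impl$ and $M$ for markings of $N$. The places $\offer$,
$\ticket$, $\req$ and $\gone$ are initially empty, and each firing adds at most two
tokens to them. So in all markings considered below they hold finitely many tokens
altogether. The \emph{value} of $L$ is the marking of $N$ given by
\[
\val(L):=L\rest S+\sum_H L(\offer_H)\cdot H+\sum_{H\prec K}L(\req_{H,K})\cdot(K-H).
\]
This function is additive, and Table~\ref{tab-impl} shows that
\begin{equation}\label{eq-val}
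\begin{gathered}
\val(\pre x)=\val(\post x)\quad\text{for each silent transition }x,\\
\val(\pre{\exec_{H,t}})=H,\qquad \val\big(\post{(\exec_{H,t})}\big)=(H-\pre t)+\post t.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-inv}
Let $L$ be a reachable marking of $\impl$. Then $\val(L)$ is reachable in $N$, each
control place holds one token, and for each bundle $H$
\begin{equation}\label{eq-count}
L(\ticket_H)+\sum_K L(\req_{H,K})=L(\offer_H)+L(\gone_H).
\end{equation}
\end{lemma}
\begin{proof}
All three statements hold initially, and no firing changes the control places. By
\eqref{eq-val}, silent transitions preserve the value. If $L$ enables $\exec_{H,t}$,
then $\pre t\leq H\leq\val(L)$, and firing it changes the value as firing $t$ does. As
for \eqref{eq-count}, $\ask$ and $\exec$ move a token within one side. The transitions
$\open$ and $\refuse$ add, respectively remove, one token on both sides. Finally,
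$\grant_{H,K}$ removes one on both sides for $H$ and adds one on both sides for $K$.
\end{proof}

\begin{theorem}\label{thm-correct}
Let $N$ be a finitary plain structural conflict net without a fully reachable pure \pM.
Then $\impl\bst N$.
\end{theorem}
\begin{proof}
Let $(L,V)$ be a reachable ST-marking of $\impl$. By Observation~\ref{obs-ST}, $V$ has
the form $\exec_{H_1,t_1}\cdots\exec_{H_k,t_k}$ and $L+\pre V$ is reachable. Define
$\Phi(L,V):=(M,U)$, where
\begin{equation}\label{eq-Phi}
M:=\val(L)+\sum_{i=1}^k(H_i-\pre{t_i}),\qquad U:=t_1\cdots t_k.
\end{equation}
By Lemma~\ref{lem-inv}, the marking
\begin{equation}\label{eq-hat}
\widehat M:=M+\pre U=\val(L)+\sum_{i=1}^k H_i=\val(L+\pre V)
\end{equation}
is reachable in $N$. Clearly $\Phi$ maps the initial ST-marking to $(M_0,\varepsilon)$.
We check the three conditions of Lemma~\ref{lem-method}.

\medskip\noindent\textbf{(a) Simulation.}
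We use \eqref{eq-val} throughout. A $\tau$-move changes neither $\val(L)$ nor $V$. If
$\exec_{H,t}$ starts, then $\pre t\leq H\leq\val(L)\leq M$. The value loses $H$ and the
sum in \eqref{eq-Phi} gains $H-\pre t$. So $M$ loses $\pre t$, and $t$ is appended to
$U$: this is the start of $t$. If the $n$-th entry of $V$ terminates, the value gains
$(H_n-\pre{t_n})+\post{t_n}$ and the sum loses $H_n-\pre{t_n}$. So $M$ gains
$\post{t_n}$, and the $n$-th entry of $U$ is deleted: this is the termination of $t_n$.

\medskip\noindent\textbf{(b) No divergence.}
Consider the weight
\[
2\,|L\rest S|+2\sum_{H\prec K}L(\req_{H,K})\cdot|K-H|
 +\sum_H\big(L(\ticket_H)+L(\gone_H)\big).
\]
It is a natural number, because $\val(L)\leq\widehat M$ is finite. Firing $\open_t$
changes it by $1-2\,|\pre t|$, firing $\grant_{H,K}$ by $1-2\,|K-H|$, and firing $\ask$
or $\refuse$ by $-1$. So every $\tau$-move decreases it.

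\medskip\noindent\textbf{(c) Progress.}
Let $(L,V)$ be stable. The sequences $U$ and $V$ carry the same labels, so they allow
the same moves $a^{-n}$. It remains to take a transition $u$ with $\pre u\leq M$ and to
show that $L$ enables $\exec_{H,u}$ for some $H$.

Call the bundles $H_1,\dots,H_k$ \emph{busy}. The multiset $\pre V$ consists of places
$\offer_H$ and $\idle_H$ with $H$ busy. So Lemma~\ref{lem-inv}, applied to $L+\pre V$,
shows that $\idle_*\in L$, and that for each non-busy $H$ we have $\idle_H\in L$ and
equation \eqref{eq-count} holds for $L$ itself. We need two facts.

\begin{enumerate}[label=(\roman*)]
\item \emph{If $H$ is not busy, then $L$ marks no place $\req_{H,K}$.} Otherwise $L$
  would mark $\offer_H$ or $\gone_H$, by \eqref{eq-count}, and so would enable
  $\grant_{H,K}$ or $\refuse_{H,K}$.
\item \emph{If $H$ is busy, then $\pre u$ meets neither $H$ nor any $K$ with
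  $\req_{H,K}\in L$.} Let $H=H_i$. By \eqref{eq-hat} we have $H\leq\widehat M$, and
  $K=(K-H)+H\leq\widehat M$ for each such $K$. Moreover $\pre{t_i}\leq H\leq K$ and
  $\pre{t_i}+\pre u\leq\pre U+M=\widehat M$. Now apply Lemma~\ref{lem-bundle}(a) to $H$
  and to $K$, at the marking $\widehat M$.
\end{enumerate}

By (i) and (ii), neither the requests in $\val(L)$ nor the summands $H_i-\pre{t_i}$ in
\eqref{eq-Phi} contribute to $M$ on a preplace of $u$. Hence
\[
\pre u\leq L\rest S+\sum_H L(\offer_H)\cdot H.
\]
Since $L$ does not enable $\open_u$, some $H$ with $\offer_H\in L$ meets $\pre u$. Any
second token on an offer place, say on $\offer_{H'}$ with possibly $H'=H$, satisfies
$H+H'\leq\val(L)\leq\widehat M$. So $H'$ does not meet $\pre u$, by
Lemma~\ref{lem-bundle}(b). Therefore
\[
\pre u\leq L\rest S+H.
\]
By (ii), $H$ is not busy, so $\ticket_H\in L$ by (i) and \eqref{eq-count}. If
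$K:=H\cup\pre u$ differed from $H$, we would have $H\prec K$ and $K-H\leq L\rest S$, so
that $L$ would enable $\ask_{H,K}$. As $L$ is stable, we conclude that $\pre u\leq H$.
Thus $\exec_{H,u}$ exists, and $L$ enables it.
\end{proof}

The characterisation now follows in its full form.

\begin{corollary}\label{cor-main}
Let $N$ be a finitary plain structural conflict net. Let $\approx$ be $\bst$, $\rdy$ or
$\fail$, or any equivalence between $\bst$ and $\fail$. Then the following are
equivalent.
\begin{enumerate}
\item $N$ has no fully reachable pure \pM.
\item $N'\approx N$ for some LSGA net $N'$, which is finite if $N$ is.
\item $N$ is distributable up to $\approx$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{pr-finer}, for each of these equivalences $N'\bst N$ implies
$N'\approx N$, which implies $N'\fail N$. So 1 implies 2 by Proposition~\ref{pr-LSGA}
and Theorem~\ref{thm-correct}, 2 implies 3 by Lemma~\ref{lem-LSGA}, and 3 implies 1 by
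Theorem~\ref{thm-negative}.
\end{proof}

\section{Conclusion}

We have proved the characterisation of distributable nets from the transitivity of
conflict among enabled transitions, the conservation of tokens, and one counting
invariant. The proof covers arc weights, unbounded places and infinite nets. Of the
conditions for being finitary, it uses only that presets are non-empty and that
reachable markings are finite.

The simplicity has a price in respects on which the theorem is silent. The number of
bundles can be exponential in the number of transitions, whereas the conflict
replicating implementation of a finite net has polynomial size. All tokens pass through
one coordinator, although it performs only silent transitions and so does not restrict
the concurrency of visible actions. Moreover, unused tickets and tokens on the places
$\gone_H$ can accumulate, so the implementation of a bounded net need not be bounded.
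Like \cite{GGS12}, we make no claim to preserve causality beyond ST-semantics; see
\cite{SPG11} for limits in that direction.

The theorem and its setting are due to van Glabbeek, Goltz and Schicke-Uffmann. The
impossibility result goes back to \cite{GGS08}, the converse was established in
\cite{GGS12}, and the journal version \cite{GGS13} extends the range of equivalences
down to step failures. The proof in the latter two papers is the closest work to ours,
and the only earlier proof that we know of. We retain two of its ideas: a transition
may have copies at several locations, and in the absence of \pM s a single location can
take charge of a whole conflict. There this location is found by means of a
well-ordering of the transitions. Here it is the worker named by the tokens gathered so
far. Bundles and tickets take the place of the ordering and of the undo protocol.

Leaving the resolution of conflicts to manager processes is a familiar technique for
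multiparty synchronisation; see for instance Bagrodia \cite{Bag87}. In the present
setting a manager may not resolve a conflict itself, as the choice belongs to the
environment. This is why the coordinator hands out whole bundles and must be able to
enlarge them afterwards. The pattern of our verification, with a state mapping,
terminating silent moves and a check in stable states only, is that of Groote and
Springintveld \cite{GS01}.

\end{document}
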